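\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Sub-critical and fast rupture roughness: finite-length law and
resolution limit of the cumulant analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow and fast cracks in paper have been reported to differ in roughness and in
multifractality. We derive the exact effect of front length on the first two
cumulants. With no adjustable parameter, monofractal fronts of the experimental
lengths give a multifractal discrepancy of the reported sign and size, while the
roughness discrepancy exceeds three standard errors. We then construct an
estimator of intermittency that is exactly unbiased for any front length and
any unknown Gaussian background. For $M$ fronts of $n$ steps with integral scale
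$\xi$, it detects intermittency down to order $(Mn\xi)^{-1/2}$. We prove that no
method can improve this order.
\end{abstract}

\maketitle

Fracture surfaces have long been summarized by one roughness exponent
\cite{Mandelbrot}, and it is still debated whether one is enough. Multiscaling
was reported for cracks in paper \cite{Bouchbinder}, then attributed to jumps
at small scales \cite{Mitchell,Alava}, with nearly Gaussian statistics at larger
ones \cite{Santucci}. Mallick \textit{et al.} \cite{Mallick} separated
sub-critical from fast growth and applied the cumulant method of
Ref.~\cite{Delour}. They found a larger roughness exponent $c_1$ for slow
cracks, and a multifractal coefficient $c_2$ that was clearly negative for slow
cracks only. The abstract of their journal version \cite{MallickPRL} keeps the
first finding and stresses the absence of true scaling.

Short records are known, mostly from simulations, to look multifractal
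\cite{Finite}, and record length also affects magnitude correlations
\cite{Baile}. Later estimators of $c_2$ use these correlations
\cite{Arneodo,BKM,Combrexelle}, with a Gaussian background that is uncorrelated
or described by an approximate model. Cracks, however, are persistent and have
no exact scaling form. The work closest to ours is Ref.~\cite{Bernaola}. It
expresses the magnitude correlation of a Gaussian signal through its linear or
its sign correlation, and uses the deviation as an index of nonlinearity. Recent
tests concern other alternatives, namely rough or H\"older-continuous volatility
\cite{Tests}. We know of no unbiased estimator of $c_2$, and no detection limit,
when the background is unknown.

In this Letter, we supply both. We first obtain the exact bias and error of the
cumulant analysis (Result~1). We then remove the bias by pairing the signs of
independent fronts (Result~2), and show that this method is optimal up to a
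constant factor (Result~3). Finally, we reconsider the two discrepancies of
Ref.~\cite{Mallick}. We use only published numbers, and all numerical values are
hand evaluations of the formulas below.

\textit{Crack profiles.} Ref.~\cite{Mallick} analyzes $M=102$ independent fronts
$s(x)$ with pixel size $a_0$. Their length is $L\simeq10^3a_0$ for slow growth
and $L\simeq10^4a_0$ for fast growth. With $Q_a=\ln|s(x+a)-s(x)|$, each front
gives
\begin{equation}
\hat C_1(a)=\langle Q_a\rangle,\qquad
\hat C_2(a)=\langle Q_a^2\rangle-\langle Q_a\rangle^2,
\end{equation}
where brackets average over $0\le x\le L-a$. We read Ref.~\cite{Mallick} as
averaging these curves over fronts, as its error bars indicate. Their slopes
against $\ln a$ are $c_1$ and $c_2$. We write $\E$ for the ensemble average, and
$C_1$, $C_2$ for the true mean and variance of $Q_a$.

\textit{Signs and magnitudes.} Let $U,V$ be standard Gaussian variables with
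correlation $\rho$. The Hermite coefficients of $|U|^q$ are
\[
\E[|U|^qH_{2k}(U)]=q(q-2)\cdots(q-2k+2)\,\E|U|^q .
\]
Differentiating at $q=0$ gives $(-2)^{k-1}(k-1)!$ for those of $\ln|U|$, $k\ge1$.
Hence
\begin{align}
\Cov(\ln|U|,\ln|V|)&=\sum_{k\ge1}\frac{4^{k-1}(k-1)!^2}{(2k)!}\rho^{2k}\nonumber\\
&=\tfrac12\arcsin^2\rho . \label{eq:arcsin}
\end{align}
This series is classical \cite{Harvey}. So is the relation
$\E[\sgn U\sgn V]=(2/\pi)\arcsin\rho$ \cite{Sheppard}. Together they give
\begin{equation}
\Cov(\ln|U|,\ln|V|)=\frac{\pi^2}{8}\big(\E[\sgn U\sgn V]\big)^2. \label{eq:sign}
\end{equation}
The exact square is what will make an unbiased correction possible.

\textit{Influence of front length.} \textbf{Result 1.} For any profile with
stationary increments and finite $C_2$,
\begin{equation}
\E\hat C_1=C_1,\qquad \E\hat C_2=C_2-\Phi,\qquad \Phi\equiv\Var\hat C_1.
\label{eq:bias}
\end{equation}
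For a centered Gaussian profile, scale invariant or not, $C_2=\pi^2/8$ and
\begin{equation}
\Cov[\hat C_1(a),\hat C_1(a')]
=\tfrac12\big\langle\!\big\langle\arcsin^2\rho_{aa'}(x-x')\big\rangle\!\big\rangle,
\label{eq:cov}
\end{equation}
where $\rho_{aa'}$ is the correlation of the two increments. For a fractional
Brownian profile with exponent $1/2\le H<1$, the apparent $c_2$ is strictly
negative at every scale and is given by Eq.~(\ref{eq:c2}) below.

Eq.~(\ref{eq:bias}) follows from $\E\langle Q_a\rangle^2=C_1^2+\Var\hat C_1$, and
Eq.~(\ref{eq:cov}) from Eq.~(\ref{eq:arcsin}). For the fractional Brownian
profile, increments separated by $ra$ have correlation
\[
\rho_H(r)=\tfrac12\big[(r+1)^{2H}+|r-1|^{2H}\big]-r^{2H}.
\]
Set $\Gamma=\arcsin^2\rho_H$, $T=L/a-1$ and $J_k=\int_0^Tr^k\Gamma(r)\,dr$.
Treating $x$ as continuous,
\begin{equation}
\Phi=\int_0^1(1-t)\Gamma(Tt)\,dt=\frac{J_0}{T}-\frac{J_1}{T^2}. \label{eq:Phi}
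\end{equation}
Since $dT/d\ln a=-(T+1)$, we obtain
\begin{equation}
c_2^{\rm app}\equiv\frac{d\,\E\hat C_2}{d\ln a}
=-\frac{T+1}{T^2}\Big(J_0-\frac{2J_1}{T}\Big). \label{eq:c2}
\end{equation}
To find the sign, note that $\rho_H\ge0$ by convexity of $r^{2H}$. Also
$\rho_H'\le0$, by concavity of $r^{2H-1}$ for $r>1$ and by its subadditivity for
$r<1$. So $\Gamma$ is nonincreasing, and it decreases strictly near $0$. The
integral in Eq.~(\ref{eq:Phi}) then has a negative derivative in $T$, which gives
$c_2^{\rm app}<0$.

For $H<3/4$, $\Gamma$ is integrable and
$c_2^{\rm app}\sim-(a/L)\int_0^\infty\Gamma$ when $a\ll L$. Averaging more fronts
does not reduce this term.

\textit{Multifractal analysis.} We now allow true intermittency. Sample each
front at a fixed step, above the fiber scale, and describe its $n$ increments by
the discrete multifractal random walk \cite{BDM} with a correlated background
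\cite{Ludena}:
\begin{equation}
X_i=A\,e^{\omega_i}G_i,\qquad \Cov(\omega_i,\omega_j)=\lambda^2K_{ij}.
\label{eq:model}
\end{equation}
Here $K_{ij}=\max\{0,\ln[\xi/(1+|i-j|)]\}$, and $\xi$ is the integral scale, with
$2\le\xi\le n$. The field $\omega$ is centered and independent of $G$. The
intermittency $\lambda^2$ is the quantity identified with $-c_2$ in log-normal
cascades \cite{Delour,BDM}. The vector $G$ is centered Gaussian, with unit
variances and an unknown correlation matrix $R$. The fronts are independent and
share $R$, but each has its own unknown amplitude $A>0$.

Error bounds will use the conditions
\begin{equation}
R-\eta I\ \text{positive semidefinite},\qquad \max_i\sum_jR_{ij}^2\le B,
\label{eq:class}
\end{equation}
with $0<\eta\le1/2$. They require no scaling law. Fractional Gaussian noise with
$1/2\le H<3/4$ satisfies them uniformly in $n$, because its spectrum is bounded
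below and its correlations are square summable. The sign $\lesssim$ means
$\le$ up to a factor depending only on $\eta$ and $B$.

Choose an integer $p$ with $2p\le\xi$, and cut each front into
$n_b=\lfloor n/2p\rfloor$ blocks of $2p$ steps. For a sequence $y$, let
$\Delta_b[y]$ be its sum over the first half of block $b$ minus its sum over the
second half. For fronts $m\ne m'$, put $q^m_i=\ln|X_i^m|$ and
$z_i^{mm'}=\sgn(X_i^mX_i^{m'})$. We define
\begin{align}
\hat\lambda^2=\frac1{n_bN_p}\sum_b\Big\{&\frac1M\sum_m\Delta_b[q^m]^2\nonumber\\
-&\frac{\pi^2}{8M(M-1)}\sum_{m\ne m'}\Delta_b[z^{mm'}]^2\Big\}, \label{eq:est}
\end{align}
with
\[
N_p=2\sum_{i,j=1}^p\ln\frac{1+p+j-i}{1+|j-i|}.
\]
The estimator involves neither $R$ nor $A$, and it needs only a lower bound on
$\xi$.

\textbf{Result 2.} For every $R$, every $M\ge2$ and every law of $\omega$ obeying
Eq.~(\ref{eq:model}), $\E\hat\lambda^2=\lambda^2$. If $\omega$ is Gaussian and
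Eq.~(\ref{eq:class}) holds, then
\begin{equation}
\Var\hat\lambda^2\lesssim\frac{(1+\lambda^2\xi)^2}{Mnp}. \label{eq:var}
\end{equation}

For the mean, write $\sum_b\Delta_b[y]^2=y^{\sf T}Wy$. The symmetric matrix $W$
annihilates constants, so $A$ drops out, and $\operatorname{tr}(WK)=n_bN_p$. Signs
do not depend on $\omega$. Since the fronts are independent,
$\E[z_iz_j]=\tau_{ij}^2$ with $\tau_{ij}=\E[\sgn G_i\sgn G_j]$. By
Eq.~(\ref{eq:sign}),
\[
\Cov(q_i,q_j)=\lambda^2K_{ij}+\frac{\pi^2}{8}\tau_{ij}^2 .
\]
The second line of Eq.~(\ref{eq:est}) therefore cancels the Gaussian
contribution exactly. The variance is treated next.

\textit{Statistical errors.} Let $\|W\|^2=\sum W_{ij}^2$, and let $\tilde G$ be an
independent copy of $G$. Take either $f_i=\ln|G_i|-\E\ln|G_i|$ or
$f_i=\sgn(G_i\tilde G_i)$. We claim that, under Eq.~(\ref{eq:class}), every
symmetric $W$ satisfies
\begin{equation}
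\Var(f^{\sf T}Wf)\lesssim\|W\|^2. \label{eq:quad}
\end{equation}
Bounds of this form are known under weak dependence \cite{Yaskov}. Here $G$ may
have long memory and $f$ is singular, so we give a proof in three steps.

(i) \emph{Smoothing.} Write $(G_i,\tilde G_i)=Y_i+\sqrt\eta\,\epsilon_i$. The
$\epsilon_i$ are independent standard Gaussian vectors in $\mathbb R^2$. They are
independent of $Y$, whose two components have covariance $R-\eta I$. Split
$f_i=u_i+v_i$, with $u_i=u(Y_i)=\E[f_i|Y]$.

The function $u$ is even and centered. Its derivatives of orders $1$ to $4$ are
bounded, since it is the Gaussian smoothing of a bounded function, or of an
integrable plus a Lipschitz function. Given $Y$, the $v_i$ are independent and
centered, with bounded fourth moments. For the logarithm, this holds because
$\ln|y+\sqrt\eta\,\epsilon|-\ln\max(1,|y|)$ has moments bounded uniformly in $y$.
The conditional variance $w(Y_i)$ of $v_i$ is thus bounded, and it is even.

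By Hermite expansion, square-integrable functions obey
\begin{equation}
|\Cov(g(Y_i),h(Y_j))|\le|2R_{ij}|^d\,\|g\|_2\|h\|_2, \label{eq:herm}
\end{equation}
with $d=1$ in general and $d=2$ if they are even. The covariance matrices of $u$
and $w$ therefore have operator norm $\lesssim1$. Conditioning on $Y$ gives
\begin{gather*}
\E(u^{\sf T}Wv)^2\lesssim\E|Wu|^2\lesssim\|W\|^2,\\
\E\Big(\sum_{i\ne j}W_{ij}v_iv_j\Big)^2\lesssim\|W\|^2,\\
\Var\sum_iW_{ii}v_i^2\lesssim\sum_iW_{ii}^2+\Var\sum_iW_{ii}w(Y_i)\lesssim\|W\|^2.
\end{gather*}
Only $F=u^{\sf T}Wu$ remains.

(ii) \emph{Expansion.} Write each component of $Y_i$ as $e_i\cdot\gamma$, with
$\gamma$ a standard Gaussian vector. We omit the component index; in all cases
$|e_i\cdot e_k|\le|R_{ik}|$. Since $F$ is even in $\gamma$, its Hermite components
$F_k$ have even degree. For the derivative tensors in $\gamma$,
$\|\E D^2F\|^2=2\E F_2^2$ and $\E\|D^4F\|^2\ge24\sum_{k\ge4}\E F_k^2$. Hence, as in
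Ref.~\cite{Houdre},
\[
\Var F\le\tfrac12\|\E D^2F\|^2+\tfrac1{24}\E\|D^4F\|^2 .
\]
Up to permutations of indices, $D^2F$ and $D^4F$ are sums of a fixed number of
tensors
\[
\Theta=\sum_{ij}W_{ij}\,g(Y_i)h(Y_j)\,e_i^{\otimes\alpha}\otimes e_j^{\otimes\beta}.
\]
Here $g$ and $h$ are partial derivatives of $u$ of orders $\alpha\ge\beta$, and
$\alpha+\beta$ is $2$ or $4$.

(iii) \emph{Bounds.} Suppose $\alpha\ge2$, and set
$V_i=\sum_jW_{ij}h(Y_j)e_j^{\otimes\beta}$. Then
\[
\|\Theta\|^2\lesssim\sum_{ik}R_{ik}^2\|V_i\|\|V_k\|\le B\sum_i\|V_i\|^2 .
\]
Moreover $|R_{jl}|^\beta\,|\E[h(Y_j)h(Y_l)]|\lesssim R_{jl}^2$. For $\beta=0$ and
$\beta=1$ this is Eq.~(\ref{eq:herm}), since $h$ is then even and centered, or
odd. For $\beta=2$ it holds because $h$ is bounded. Thus
$\E\|V_i\|^2\lesssim\sum_jW_{ij}^2$, and
$\|\E\Theta\|^2\le\E\|\Theta\|^2\lesssim\|W\|^2$.

The only other case is $\alpha=\beta=1$, where only $\E\Theta$ is needed. Both $g$
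and $h$ are odd, so Eq.~(\ref{eq:herm}) gives
\begin{align*}
\|\E\Theta\|^2&\lesssim\sum_{ijkl}|W_{ij}R_{kl}|\,|W_{kl}R_{ij}|\,|R_{ik}R_{jl}|\\
&\le\sum_{ij}W_{ij}^2\sum_{kl}R_{kl}^2|R_{ik}R_{jl}|\le B^2\|W\|^2 .
\end{align*}
We used $2xy\le x^2+y^2$, and then the fact that the matrix $(R_{kl}^2)$ has
operator norm at most $B$. This proves Eq.~(\ref{eq:quad}).

To deduce Eq.~(\ref{eq:var}), write
$q^{\sf T}Wq=(\omega+f)^{\sf T}W(\omega+f)$. The operator norm of $K$ is at most
$2\sum_{k\le\xi}\ln(\xi/k)\le2\xi$. That of the covariance of $f$ is at most
$\pi^2B/8$, by Eq.~(\ref{eq:arcsin}). The terms $\omega^{\sf T}W\omega$ and
$\omega^{\sf T}Wf$ thus have variances $\lesssim\lambda^4\xi^2\|W\|^2$ and
$\lesssim\lambda^2\xi\|W\|^2$. The average over pairs of fronts has variance at
most $(2/M)\Var(z^{\sf T}Wz)$ \cite{Hoeffding}. Therefore
\[
\Var\hat\lambda^2\lesssim\frac{(1+\lambda^2\xi)^2\|W\|^2}{M\,n_b^2N_p^2},
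\]
with $\|W\|^2=4p^2n_b$ and $n_b\ge n/4p$.

It remains to bound $N_p$. Since $1+p+j-i\ge2\sqrt{j(p+1-i)}$ and
$p!\ge[(p+1)/e]^p$, the mean of $\ln(1+p+j-i)$ over $i,j$ is at least
$\ln[2(p+1)/e]$. By concavity, the mean of $\ln(1+|j-i|)$ is at most
$\ln(1+p/3)$. Hence $N_p\ge2p^2\ln(3/e)$, and Eq.~(\ref{eq:var}) follows.

\textit{Resolution limit.} We now ask how weak an intermittency can be detected.
A test decides between $\lambda=0$ and a given $\lambda>0$, with $\omega$ Gaussian.
Its risk is the sum of its two error probabilities. Define
\begin{equation}
\lambda_*^2=(Mn\xi)^{-1/2}.
\end{equation}

\textbf{Result 3.} Let $R$ satisfy Eq.~(\ref{eq:class}).

(a) Take $p=\lfloor\xi/2\rfloor$, and declare intermittency when
$\hat\lambda^2>\Lambda\lambda_*^2/2$. For all $\lambda^2\ge\Lambda\lambda_*^2$, the
risk is $\lesssim\Lambda^{-2}+\xi/(Mn)$.

(b) Every test, even one that knows $R$ and the amplitudes, satisfies
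$1-\text{risk}\lesssim\lambda^2/\lambda_*^2$.

When the fronts contain many integral scales in total, $\lambda_*^2$ is thus the
detection threshold for each background in the class. Ignorance of the
background costs only a constant factor.

Part (a) is Chebyshev's inequality applied to Eq.~(\ref{eq:var}), with
$p\ge\xi/4$. For (b), write $G_i=\sqrt\eta\,(y_i+\epsilon_i)$ as in step (i), and
reveal $y$ to the observer, which can only help. Given $y$ and $\omega$, the
variables $x_i=X_i/(A\sqrt\eta)$ have density
\[
P(x|\omega)=\prod_ie^{-\omega_i}\varphi(e^{-\omega_i}x_i-y_i),
\]
where $\varphi$ is the standard normal density. Let $P_t$ be its average over
$\omega$ with covariance $tK$.

For $x_i\ne0$, $P$ and its $\omega$-derivatives are bounded in $\omega$. The heat
equation then gives $\partial_tP_t=\E_\omega[\mathcal LP]$, with
$\mathcal L=\frac12\sum K_{ij}\partial_{\omega_i}\partial_{\omega_j}$. By the
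Cauchy--Schwarz inequality,
\[
\E_y\!\int\frac{(\partial_tP_t)^2}{P_t}dx
\le\E_y\E_\omega\!\int\frac{(\mathcal LP)^2}{P}dx\equiv I .
\]
Changing $\omega$ only rescales the $x_i$. The last integral can therefore be
evaluated at $\omega=0$, and $I$ does not depend on $t$. At $\omega=0$,
\[
\frac{\mathcal LP}{P}=\sum_{i<j}K_{ij}S_iS_j+\frac12\sum_iK_{ii}U_i,
\]
where
\begin{align*}
S_i&=(y_i+\epsilon_i)\epsilon_i-1,\\
U_i&=S_i^2-(y_i+\epsilon_i)(y_i+2\epsilon_i).
\end{align*}
Given $y$, the pairs $(S_i,U_i)$ are independent and centered, so all terms of
the sum are orthogonal. They are polynomials in Gaussian variables of variance at
most $1/\eta$. Hence
\[
I\lesssim\sum_{ij}K_{ij}^2\le2n\int_0^\xi\ln^2(\xi/r)\,dr=4n\xi .
\]

Integrating $\partial_t\sqrt{P_t}$ from $0$ to $\lambda^2$ shows that the $L^2$
distance between $\sqrt{P_0}$ and $\sqrt{P_{\lambda^2}}$ is at most
$\lambda^2\sqrt I/2$. For $M$ independent fronts, the squared distance is at most
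$M$ times larger. This distance bounds the total variation distance, which bounds
$1-\text{risk}$. Thus $1-\text{risk}\le\lambda^2\sqrt{MI}/2$, which proves (b).

\begin{table}
\caption{\label{tab}Apparent $c_2$ of strictly monofractal fronts, from
Eq.~(\ref{eq:c2}). Slow growth: $H=0.70$, $L=10^3a_0$. Fast growth: $H=0.64$,
$L=10^4a_0$. The last row covers $10<a/a_0<10^2$.}
\begin{tabular}{|c|c|c|}\hline
$a/a_0$ & Fast growth & Slow growth\\ \hline
$10$ & $-0.001$ & $-0.009$\\
$10^{1.5}$ & $-0.002$ & $-0.029$\\
$10^{1.7}$ & $-0.004$ & $-0.046$\\
$10^{2}$ & $-0.007$ & $-0.093$\\ \hline
Measured \cite{Mallick} & $\simeq0$ & $-0.02$ to $-0.08$\\ \hline
\end{tabular}
\end{table}

\textit{Second order cumulant in paper.} We insert in Eq.~(\ref{eq:c2}) the
lengths and exponents of Ref.~\cite{Mallick}. Quadrature gives
$\int_0^1\Gamma\simeq0.763$ for $H=0.70$ and $0.660$ for $H=0.64$. At large $r$,
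$\Gamma\sim H^2(2H-1)^2r^{4H-4}$. Including the small excess over this tail, we
find for $T\ge9$
\[
J_0\simeq1.164-0.392\,T^{-0.2},\quad J_1\simeq0.14+0.098\,T^{0.8}
\]
for $H=0.70$, and
\[
J_0\simeq0.737-0.073\,T^{-0.44},\quad J_1\simeq0.12+0.057\,T^{0.56}
\]
for $H=0.64$.

Table~\ref{tab} shows the outcome. Monofractal fronts give the measured sign,
magnitude and contrast between regimes, essentially because slow fronts are ten
times shorter. Eq.~(\ref{eq:bias}) also explains why the measured $C_2$ falls
below $\pi^2/8$ at large scales. The comparison is limited by the rough published
values of $L$. Our law does not describe the small-scale excess of $C_2$, nor the
resulting extremum of its slope. We conclude that the reported slopes are not
evidence of different multifractality. This does not prove that the cracks are
Gaussian.

This explanation can be checked without any Gaussian assumption. By
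Eq.~(\ref{eq:bias}), adding the sample variance of $\hat C_1(a)$ across fronts to
the averaged $\hat C_2(a)$ removes the bias. Unequal amplitudes only add a
constant independent of $a$.

Eq.~(\ref{eq:est}) can then look for much weaker intermittency. As a benchmark,
take $R=I$ and $\lambda=0$. Then
$\Var\Delta_b[q]^2=\pi^4(p^2+p)/8$, and the sign term adds a relative variance of
order $1/M$. Slow fronts sampled every $10a_0$ have $n=100$. With $p=50$, which
targets scaling across the whole front, $N_p\simeq6.3\times10^3$. For $M=102$ the
standard error is then $3\times10^{-3}$, an order of magnitude below the
artifact.

\textit{Scaling exponents.} By Eq.~(\ref{eq:bias}), front length does not bias
$c_1$. The uncertainties quoted for $c_1$ in Ref.~\cite{Mallick} measure its
scatter across scales. Eq.~(\ref{eq:cov}) gives instead the exact sampling
variance of any linear fit to a Gaussian profile. All these covariances are
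nonnegative, so the slope of the chord between $a_1$ and $a_2$ satisfies
\begin{equation}
\Var\hat c_1\le\frac{\Phi(a_1)+\Phi(a_2)}{M\ln^2(a_2/a_1)}.
\end{equation}

For slow cracks, fitted from $10a_0$ to $10^{1.7}a_0$, the two values of $\Phi$
are $0.010$ and $0.047$. The standard error is at most $0.015$. For fast cracks,
fitted from $10a_0$ to $10^2a_0$, they are $0.0007$ and $0.0073$, and the standard
error is at most $0.004$. Whatever the correlation between the two stages, the
error on the difference is at most $0.019$. The measured difference $0.06$
exceeds three times this bound. Since $\Phi$ increases with $|\rho|$, the bound
also holds for any Gaussian profile with weaker increment correlations, with or
without a scaling law.

\textit{Conclusion.} The two discrepancies between sub-critical and fast cracks
have a different status. The roughness discrepancy is not caused by front length,
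and it is significant for Gaussian fronts. The multifractal discrepancy is what
front length alone produces. Pairing the signs of independent fronts measures
intermittency without this bias, down to the order $(Mn\xi)^{-1/2}$ that limits
every method. These guarantees concern the model of Eq.~(\ref{eq:model}), which
excludes a mean tilt and pixel rounding, and we have not optimized the constants.
Applying Eq.~(\ref{eq:est}) to measured fronts, and finding the mechanism behind
the change of $c_1$, remain to be done.

\end{document}
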